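\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Weak Coupling and Good Galerkin Approximations: Optimal Bounds and a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boussa\"id, Caponigro and Chambrion proved that a weakly-coupled bilinear quantum system is approximated by its Galerkin truncations, uniformly in time and over controls of bounded $L^1$ norm, provided that the control operators satisfy a relative bound. We remove this proviso, reach the endpoint norm, and give an error bound that is optimal up to an absolute constant.

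We then prove a converse. When the spectrum is non-resonant, uniform approximation holds if and only if the system is weakly-coupled with respect to some weight on the energy levels. A counterexample shows that the converse fails for some resonant spectra.
\end{abstract}

\section{Introduction}

\subsection{Physical context}
A confined quantum particle driven by $p$ external fields obeys a Schr\"odinger equation of the form
\begin{equation}\label{eq:main}
\frac{\dd\psi}{\dd t}=\Big(A+\sum_{l=1}^p u_l(t)B_l\Big)\psi .
\end{equation}
Here $\ii A$ is the free Hamiltonian, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$, and $\ii B_l$ is the interaction with the field of amplitude $u_l$. In simulations and in control design, one usually keeps the first $N$ energy levels only. The control is not known when $N$ is chosen, so the truncation has to be accurate for a whole class of controls at once.

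\subsection{Finite dimensional approximations}
Boussa\"id, Caponigro and Chambrion \cite{BCC} introduced $k$-weakly-coupled systems for this purpose. Their main condition is
$$|\Re\la |A|^k\psi,B_l\psi\ra|\le c\|\psi\|_{k/2}^2,$$
where $\|\psi\|_s=\||A|^s\psi\|$. Their Good Galerkin Approximation theorem \cite[Theorem 4]{BCC} also assumes that $\|B_l\psi\|\le d\|\psi\|_{r/2}$ for some $r<k$. It gives convergence in the norms $\|\cdot\|_{s/2}$ with $s<k$, uniformly in time and over controls of $L^1$ norm at most $K$. For $s=0$ their error bound is
$$\big(\lambda_{N+1}^{-k/2}+Kd\,\lambda_{N+1}^{(r-k)/2}\big)e^{cK}\|\psi\|_{k/2}.$$

The same authors later treated controls of bounded variation and measures \cite{TV,Eff}, still under a bound or a relative bound on the control operator. They also proved compactness properties of attainable sets in $D(|A|^{k/2})$ \cite{Reg}. We have not had access to their conference paper \cite{Mild} on mildly-coupled systems and cannot compare with it. Much faster rates are available for banded couplings of slow growth, see \cite[Section IV]{BCC} and \cite{Tong}. Boscain, Chambrion and Sigalotti \cite{BCS} gave an example without Good Galerkin Approximations. They asked whether these can exist, for an unbounded control operator, when the system is not $k$-weakly-coupled for any $k$.

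We first show that weak coupling alone bounds the error in the norm $\|\cdot\|_{s/2}$ by
\begin{equation}\label{eq:intro}
2\sqrt2\,e^{cK}\lambda_{N+1}^{-(k-s)/2}\|\psi\|_{k/2},\qquad 0\le s\le k,
\end{equation}
and that uniform convergence also holds for $s=k$. The parameters $r$ and $d$ have disappeared. The power of $\lambda_{N+1}$, the factor $e^{cK}$ and the range of $s$ are all optimal.

The proof works with any weight $\mu_j\to\infty$ in place of $\lambda_j^k$, and it is natural to ask whether the resulting condition is necessary. We prove that it is when the spectral gaps are rationally independent, and that it is not in general. We know of no earlier converse of this kind.

\subsection{Content of the paper}
Section~\ref{sec:wc} proves \eqref{eq:intro} and the endpoint convergence (Theorem~\ref{thm:gga}), and then their optimality. Section~\ref{sec:nonres} contains the converse (Theorem~\ref{thm:conv}). It also treats tri-diagonal systems and answers the question of \cite{BCS}. Section~\ref{sec:res} gives the resonant counterexample (Theorem~\ref{thm:res}). Two technical lemmas are proved in the appendix.

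\section{Weakly-coupled systems}\label{sec:wc}

\subsection{Abstract framework}
Let $H$ be a complex Hilbert space whose product $\la\cdot,\cdot\ra$ is linear in the second variable. The following is assumed throughout.

\begin{assumption}\label{ass}
The operator $A$ is skew-adjoint, and $H$ has a Hilbert basis $(\phi_j)_{j\ge1}$ with $A\phi_j=-\ii\lambda_j\phi_j$ and $0<\lambda_1\le\lambda_2\le\cdots\to\infty$. The $B_l$ are skew-symmetric on the linear span $\cD$ of the $\phi_j$. For every $u\in\R^p$, $A+\sum_lu_lB_l$ is essentially skew-adjoint on $\cD$.
\end{assumption}

This is weaker than \cite[Assumption 1]{BCC}. There each $B_l$ is $A$-bounded by the closed graph theorem, so that $\cD$ is a core.

Controls are piecewise constant functions $u:[0,\infty)\to\R^p$, and $\Upsilon^u_t$ is the unitary propagator of \eqref{eq:main}. We write $|u|=\sum_l|u_l|$ and $\kappa(t)=\int_0^t|u|$. The set of controls with $\int_0^\infty|u|\le K$ is $\cU_K$, and
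$$\cA_K(\psi)=\{\Upsilon^u_t\psi : u\in\cU_K,\ t\ge0\}.$$

Let $\pi_N$ be the orthogonal projection on $\cL_N=\mathrm{span}(\phi_1,\dots,\phi_N)$. The Galerkin approximation of order $N$ is \eqref{eq:main} with $A$ and $B_l$ replaced by $A^{(N)}=\pi_NA\pi_N$ and $B_l^{(N)}=\pi_NB_l\pi_N$. Its propagator is $X^u_{(N)}(t)$. Convergence of skew-adjoint operators on a common core implies strong convergence of their groups \cite[Theorems VIII.21 and VIII.25]{RS}. Hence, for each fixed $u$, $t$ and $\psi\in H$,
\begin{equation}\label{eq:TK}
X^u_{(N)}(t)\pi_N\psi\to\Upsilon^u_t\psi\quad\mbox{in }H.
\end{equation}

A \emph{weight} is a sequence $\mu=(\mu_j)$ of positive numbers tending to infinity. It need not be monotone. With $\psi_j=\la\phi_j,\psi\ra$, we set
$$|\psi|_\mu^2=\sum_j\mu_j|\psi_j|^2,\qquad H_\mu=\{\psi\in H:|\psi|_\mu<\infty\}.$$
The diagonal operator with entries $\mu_j$ is denoted by $M$.

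\begin{definition}
Let $\mathcal X$ be $H$ or $H_\mu$. The system has \emph{Good Galerkin Approximations} (GGA) in $\mathcal X$ if, for all $\psi\in\mathcal X$ and $K\ge0$,
$$\lim_{N\to\infty}\ \sup_{u\in\cU_K,\,t\ge0}\|\Upsilon^u_t\psi-X^u_{(N)}(t)\pi_N\psi\|_{\mathcal X}=0 .$$
\end{definition}

In that case $\cA_K(\psi)$ lies arbitrarily close to bounded subsets of finite dimensional spaces, so it is relatively compact in $\mathcal X$.

\subsection{Energy growth}
\begin{definition}
The system is \emph{$\mu$-weakly-coupled with constant $c$} if $|\Re\la M\psi,B_l\psi\ra|\le c|\psi|_\mu^2$ for all $\psi\in\cD$ and all $l$.
\end{definition}

A $k$-weakly-coupled system in the sense of \cite{BCC} has this property for $\mu_j=\lambda_j^k$, and then $|\cdot|_\mu=\|\cdot\|_{k/2}$. We do not need the condition on domains imposed in \cite{BCC}.

If $F$ is diagonal with real entries $f_j$, we denote by $[F,B_l]$ the Hermitian form on $\cD$ with matrix $(f_i-f_j)\la\phi_i,B_l\phi_j\ra$. Every solution $x$ of a Galerkin approximation satisfies
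\begin{equation}\label{eq:der}
\frac{\dd}{\dd t}\la x,Fx\ra=\sum_lu_l\la x,[F,B_l]x\ra .
\end{equation}

Up to and including Theorem~\ref{thm:gga}, the system is $\mu$-weakly-coupled with constant $c$. The next lemma is proved in Appendix~\ref{app:comm} by standard integral formulas for divided differences (see \cite{AP}).

\begin{lemma}\label{lem:comm}
Let $R>0$ and $\chi(\xi)=(1-\xi/R)_+^2$ for $\xi\ge0$. For all $x,y\in\cD$ and all $l$,
\begin{align}
|\la y,[M,B_l]x\ra|&\le2c\,|y|_\mu|x|_\mu,\label{eq:c1}\\
|\la y,[\chi(M),B_l]x\ra|&\le\frac{4c}{R}\,|y|_\mu|x|_\mu,\label{eq:c2}\\
|\la y,[\log M,B_l]x\ra|&\le2c\,\|y\|\,\|x\|.\label{eq:c3}
\end{align}
\end{lemma}

The following estimate is \cite[Proposition 2]{BCC} for a general weight.

\begin{proposition}\label{prop:energy}
For $\psi\in H_\mu$, both $|X^u_{(N)}(t)\pi_N\psi|_\mu$ and $|\Upsilon^u_t\psi|_\mu$ are at most $e^{c\kappa(t)}|\psi|_\mu$.
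\end{proposition}
\begin{IEEEproof}
The first bound follows from \eqref{eq:der}, \eqref{eq:c1} and Gronwall's lemma. The second follows from \eqref{eq:TK} and Fatou's lemma.
\end{IEEEproof}

For the endpoint we need more, namely that no part of the energy escapes to infinitely high levels.

\begin{proposition}\label{prop:tail}
For $\psi\in H_\mu$ and $K\ge0$,
$$\lim_{n\to\infty}\ \sup_{N\ge1,\,u\in\cU_K,\,t\ge0}|(I-\pi_n)X^u_{(N)}(t)\pi_N\psi|_\mu=0.$$
The same holds with $\Upsilon^u_t\psi$ in place of $X^u_{(N)}(t)\pi_N\psi$.
\end{proposition}
\begin{IEEEproof}
Put $h_R(\xi)=\xi^2/(\xi+R)$ and $x(t)=X^u_{(N)}(t)\pi_N\psi$. Let $\alpha_R(K)$ be the supremum of $\la x(t),h_R(M)x(t)\ra$ over all $N$, $u\in\cU_K$ and $t$. It is at most $e^{2cK}|\psi|_\mu^2$, non-decreasing in $K$ and non-increasing in $R$. Let $\alpha(K)$ be its limit as $R\to\infty$. If $\mu_j\ge R'$ for all $j>n$, then
\begin{equation}\label{eq:tail}
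|(I-\pi_n)x|_\mu^2\le2\la x,h_{R'}(M)x\ra .
\end{equation}
It therefore suffices to show that $\alpha=0$.

By \eqref{eq:c1}, there are self-adjoint operators $T_l$ on $H$ with $\|T_l\|\le2c$ and $\la y,[M,B_l]x\ra=\la M^{1/2}y,T_lM^{1/2}x\ra$. Put $S_R=R(M+R)^{-1}$ and $T_{l,R}=T_l-S_RT_lS_R$. The identity
$$h_R(\xi)-h_R(\eta)=(\xi-\eta)\Big(1-\frac{R}{\xi+R}\,\frac{R}{\eta+R}\Big)$$
gives $\la x,[h_R(M),B_l]x\ra=\la M^{1/2}x,T_{l,R}M^{1/2}x\ra$. The operators $T_{l,R}$ are self-adjoint, have norm at most $4c$, and tend strongly to $0$ as $R\to\infty$. Hence $\varepsilon_n(R)=\max_l\|T_{l,R}\pi_n\|$ tends to $0$ for each fixed $n$.

Fix $R'$ and $n$ as in \eqref{eq:tail}. Splitting $x$ along $\pi_n$, we get
$$|\la x,[h_R(M),B_l]x\ra|\le8c\la x,h_{R'}(M)x\ra+2\varepsilon_n(R)|x|_\mu^2 .$$
At time $t$, the first term is at most $8c\,\alpha_{R'}(\kappa(t))$. Integrating \eqref{eq:der} yields
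\begin{multline*}
\alpha_R(K)\le\sum_jh_R(\mu_j)|\psi_j|^2+8c\int_0^K\alpha_{R'}(\sigma)\,\dd\sigma\\
+2K\varepsilon_n(R)e^{2cK}|\psi|_\mu^2 .
\end{multline*}
Let $R\to\infty$ and then $R'\to\infty$. Dominated convergence gives $\alpha(K)\le8c\int_0^K\alpha$, so $\alpha=0$ by Gronwall's lemma. The statement for $\Upsilon^u_t$ follows from \eqref{eq:TK} and Fatou's lemma.
\end{IEEEproof}

\subsection{Good Galerkin approximation}
The proof in \cite{BCC} uses variation of constants with the sharp cutoff $\pi_N$, which requires a bound on $B_l$ itself. We compare the two solutions through the smooth cutoff $\chi(M)$, so that only a commutator appears. We write $\mu^\theta$ for the sequence $(\mu_j^\theta)$.

\begin{thm}\label{thm:gga}
Let the system be $\mu$-weakly-coupled with constant $c$, and put $R_N=\min_{j>N}\mu_j$. For all $\psi\in H_\mu$, $N\ge1$, $\theta\in[0,1]$, $u\in\cU_K$ and $t\ge0$,
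\begin{equation}\label{eq:gga}
|\Upsilon^u_t\psi-X^u_{(N)}(t)\pi_N\psi|_{\mu^\theta}\le\frac{2\sqrt2\,e^{cK}}{R_N^{(1-\theta)/2}}\,|\psi|_\mu .
\end{equation}
Moreover, the system has GGA in $H$ and in $H_\mu$.

In particular, every $k$-weakly-coupled system satisfies the bound \eqref{eq:intro} and has GGA in $D(|A|^{k/2})$.
\end{thm}
\begin{IEEEproof}
Take $R=R_N$ in Lemma~\ref{lem:comm}, so that $\chi(M)=\pi_N\chi(M)\pi_N$. Fix $N'>N$ and set
$$x=X^u_{(N)}(t)\pi_N\psi,\qquad y=X^u_{(N')}(t)\pi_{N'}\psi,$$
$$\Phi(t)=\|x\|^2+\|y\|^2-2\Re\la y,\chi(M)x\ra .$$
The norms $\|x\|$ and $\|y\|$ are constant, and $\chi(M)$ absorbs both projections. Hence
$$\dot\Phi=-2\sum_lu_l\,\Re\la y,[\chi(M),B_l]x\ra .$$
Let $E(t)=e^{2c\kappa(t)}|\psi|_\mu^2$. By \eqref{eq:c2} and Proposition~\ref{prop:energy},
$$\dot\Phi\le\frac{8c}{R}|u|E=\frac4R\dot E .$$
Write $\chi_j=\chi(\mu_j)$. Since $1-\chi_j\le2\mu_j/R$,
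$$\Phi(0)\le2\sum_j(1-\chi_j)|\psi_j|^2\le\frac4RE(0).$$
Thus $\Phi(t)\le4E(t)/R$. On the other hand,
$$\Phi=\sum_j\Big(\frac{1+\chi_j}{2}|y_j-x_j|^2+\frac{1-\chi_j}{2}|y_j+x_j|^2\Big),$$
which is at least $\frac12\|y-x\|^2$. Therefore $\|y-x\|^2\le8E(t)/R$. Letting $N'\to\infty$ in \eqref{eq:TK} proves \eqref{eq:gga} for $\theta=0$.

Let $v$ be the error in \eqref{eq:gga}. Proposition~\ref{prop:energy} gives $|v|_\mu\le2e^{cK}|\psi|_\mu$. The case of general $\theta$ follows from H\"older's inequality $|v|_{\mu^\theta}\le\|v\|^{1-\theta}|v|_\mu^\theta$.

GGA in $H$ follows because $H_\mu$ is dense and the propagators are unitary. Finally, for every $n$,
$$|v|_\mu\le\max_{j\le n}\mu_j^{1/2}\,\|v\|+|(I-\pi_n)v|_\mu .$$
By Proposition~\ref{prop:tail}, the last term is small for large $n$, uniformly in $N$, $u$ and $t$. With $n$ fixed, the first term tends to $0$ uniformly as $N\to\infty$. This is GGA in $H_\mu$.
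\end{IEEEproof}

\begin{remark}
For $\psi\in H_\mu$, the set $\cA_K(\psi)$ is relatively compact in $H_\mu$. So if controls of bounded $L^1$ norm steer $\psi$ towards a target in the norm of $H$, they do so in the norm of $H_\mu$.
\end{remark}

\subsection{Optimality}
Here $k>0$, $0\le s\le k$, $p=1$ and $\mu_j=\lambda_j^k$.

\begin{proposition}\label{prop:opt}
\begin{enumerate}
\item Let $K\ge0$ and $0<\varepsilon<1$. For all large $N$, there are a $\mu$-weakly-coupled system with constant $1$, a state $\psi\neq0$, a control $u\in\cU_K$ and a time $t$ for which the error in the norm $\|\cdot\|_{s/2}$ is at least
$$(1-\varepsilon)e^{K}\lambda_{N+1}^{-(k-s)/2}\|\psi\|_{k/2}.$$
\item The constant $2\sqrt2$ in \eqref{eq:intro} cannot be replaced by a number smaller than $2$.
\item For some $\mu$-weakly-coupled system, $\cA_{\pi/2}(\phi_1)$ is unbounded in every norm $\|\cdot\|_{s'/2}$ with $s'>k$.
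\end{enumerate}
\end{proposition}
\begin{IEEEproof}
If $B$ is bounded, the control $u=K/\tau$ on $[0,\tau]$ gives the propagator $e^{\tau A+KB}$. This tends strongly to $e^{KB}$ as $\tau\to0$.

1) In $L^2(\R)$, take $M=\frac12(-\partial_x^2+x^2)$, $A=-\ii M^{1/k}$ and the Hermite basis. Let $B_0=-(x\partial_x+\frac12)$, so that $e^{KB_0}\psi(x)=e^{-K/2}\psi(e^{-K}x)$. The identity $2\Re\la M\psi,B_0\psi\ra=\|x\psi\|^2-\|\psi'\|^2$ gives the coupling constant $1$.

Let $\psi=\pi^{-1/4}e^{-(x-a)^2/2}$, where $a>0$ is defined by $\mu_{N+1}=(1-\varepsilon)a^2e^{2K}/2$. Then $|\psi|_\mu^2=(a^2+1)/2$, and
$$\|(M-a^2e^{2K}/2)e^{KB_0}\psi\|=O(a).$$
As $N\to\infty$, it follows that
$$\|\pi_Ne^{KB_0}\psi\|\to0,\qquad e^K\mu_{N+1}^{-1/2}|\psi|_\mu\to(1-\varepsilon)^{-1/2}.$$
Now take $B=\pi_{N'}B_0\pi_{N'}$, which also has coupling constant at most $1$. The Hermite functions span a core for $B_0$. So for $N'$ large and $\tau$ small, $\Upsilon^u_\tau\psi$ is as close as we wish to $e^{KB_0}\psi$. The error is at least $\lambda_{N+1}^{s/2}\|(I-\pi_N)\Upsilon^u_\tau\psi\|$, and the claim follows since $\sqrt{1-\varepsilon}>1-\varepsilon$.

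2) Let $\lambda_1=\lambda_2$, $B\phi_1=\phi_2$, $B\phi_2=-\phi_1$ and $B\phi_j=0$ for $j>2$. Then $c=0$. For $N=1$, $\psi=\phi_1$ and $u=1$ on $[0,\pi]$, the two solutions are opposite at time $\pi$.

3) Take a unit vector $\xi\perp\phi_1$ which belongs to $D(|A|^{k/2})$ and to no $D(|A|^{s'/2})$ with $s'>k$. Let $B\psi=\la\phi_1,\psi\ra\xi-\la\xi,\psi\ra\phi_1$. This operator is bounded on $H_\mu$, so the system is $\mu$-weakly-coupled. The vector $\xi=e^{\pi B/2}\phi_1$ lies in the closure of $\cA_{\pi/2}(\phi_1)$ in $H$, and Fatou's lemma gives the claim.
\end{IEEEproof}

\section{The non-resonant case}\label{sec:nonres}

\subsection{Necessity of weak coupling}
As in \cite{CMSB}, the spectrum is \emph{non-resonant} if the gaps $\lambda_{j+1}-\lambda_j$ are linearly independent over $\mathbf Q$.

\begin{thm}\label{thm:conv}
Assume that the spectrum is non-resonant.

{\rm(a)} The following are equivalent.
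\begin{enumerate}
\item The system has GGA in $H$.
\item For all $\psi\in H$ and $K\ge0$, $\cA_K(\psi)$ is relatively compact in $H$.
\item The system is $\mu$-weakly-coupled for some weight $\mu$.
\item There is a real sequence $f_j\to+\infty$ such that each matrix $\big((f_i-f_j)\la\phi_i,B_l\phi_j\ra\big)_{i,j}$ is bounded on $\ell^2$.
\end{enumerate}

{\rm(b)} For any weight $m$, for instance $m_j=\lambda_j^k$, the following are equivalent.
\begin{enumerate}
\item The system has GGA in $H_m$.
\item For all $\psi\in H_m$ and $K\ge0$, $\cA_K(\psi)$ is a bounded subset of $H_m$.
\item The system is $\mu$-weakly-coupled for a weight $\mu$ such that $\mu_j/m_j$ and $m_j/\mu_j$ are bounded.
\end{enumerate}

Non-resonance is used only for the implications $2)\Rightarrow3)$.
\end{thm}

A bound on the trajectories yields a Lyapunov norm by a classical construction (see \cite{HS}). The difficulty is to replace that norm by a diagonal quadratic one. This is a differential analogue of the change of density theorems for operators on Banach lattices, such as \cite{JJ}.

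A norm $\cN$ on $\C^N$ is \emph{absolute} if diagonal unitary matrices are isometries. Every diagonal contraction is the average of two such matrices. Hence $\cN(x)\le\cN(y)$ whenever $|x_j|\le|y_j|$ for all $j$. The logarithmic norm of a matrix $G$ is
$$\ell(G)=\lim_{\tau\downarrow0}\frac{\|I+\tau G\|_{\cN}-1}{\tau},$$
where $\|\cdot\|_\cN$ is the operator norm. It is subadditive, positively homogeneous, and invariant under conjugation by isometries. If $y'=Gy$ at some point, the right derivative of $\cN(y)$ there is at most $\ell(G)\cN(y)$. For an absolute norm, $\ell$ vanishes on purely imaginary diagonal matrices, so adding such a matrix to $G$ does not change $\ell(G)$.

We write $S\circ B$ for the entrywise product. The next lemma uses the Gaussian argument from Rietz's proof of Grothendieck's inequality \cite{Rietz}.

\begin{lemma}\label{lem:rietz}
Let $\cN$ be absolute, and let $B$ be skew-Hermitian with $\ell(\pm B)\le a$. If $S$ is positive semidefinite with diagonal entries at most $d$, then $\ell(\pm S\circ B)\le2ad$.
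\end{lemma}
\begin{IEEEproof}
The diagonal of $B$ is purely imaginary. After scaling $S$ and raising its diagonal, we may therefore assume that $d=1$ and $S_{jj}=1$ for all $j$. Let $\Gamma<\infty$ be the supremum of $\ell(\pm S\circ B)$ over all such $S$ and both signs.

Let $g$ be a centered circular complex Gaussian vector with $\mathbf E[gg^*]=S$, and put $z_j=g_j/|g_j|$. Since $\mathbf E|g_j|=\sqrt\pi/2$, we have $\mathbf E[zg^*]=\frac{\sqrt\pi}{2}S$. The covariance of $z-\frac{\sqrt\pi}{2}g$ is therefore $\mathbf E[zz^*]-\frac\pi4S$. So
$$\tfrac\pi4S=\mathbf E[zz^*]-(1-\tfrac\pi4)S',$$
where $S'$ is positive semidefinite with unit diagonal. The matrix $(zz^*)\circ B$ is conjugate to $B$ by a diagonal unitary matrix. By convexity of $\ell$, we obtain $\frac\pi4\Gamma\le a+(1-\frac\pi4)\Gamma$. Hence $\Gamma\le a/(\frac\pi2-1)\le2a$.
\end{IEEEproof}

\begin{proposition}\label{prop:weight}
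Assume that the spectrum is non-resonant. Let $m,m'$ be weights and $a>0$, and suppose that
$$|\Upsilon^u_t\psi|_m\le e^{a\kappa(t)}|\psi|_{m'}$$
for all $\psi\in\cD$, $u$ and $t$. Then there is a weight $\mu$ with $m\le\mu\le16m'$ for which the system is $\mu$-weakly-coupled with constant $8pa$.
\end{proposition}
\begin{IEEEproof}
\emph{Step 1: an absolute Lyapunov norm.} For $\psi\in H$, set
$$\cN(\psi)=\sup_{u,\,t}e^{-a\kappa(t)}|\Upsilon^u_t\psi|_m\in[0,\infty].$$
This function is subadditive, absolutely homogeneous and lower semicontinuous on $H$. On $\cD$ it satisfies $|\cdot|_m\le\cN\le|\cdot|_{m'}$. Concatenation of controls gives $\cN(\Upsilon^u_t\psi)\le e^{a\kappa(t)}\cN(\psi)$.

By Kronecker's theorem, every diagonal unitary operator is a strong limit of operators $e^{\ii\vartheta}e^{tA}$ with $\vartheta\in\R$ and $t\ge0$. Such operators do not increase $\cN$. By lower semicontinuity, neither do diagonal unitary operators, and by averaging, neither does $\pi_N$.

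Fix $N$ and identify $\cL_N$ with $\C^N$, on which $\cN$ is an absolute norm. Until Step 4, $B_l$ stands for $B_l^{(N)}$. The compression to $\cL_N$ of the propagator for the constant control with $u_l=\pm1$ and all other components zero is
$$I+\tau(A^{(N)}\pm B_l)+o(\tau)$$
at time $\tau$. Its operator norm is at most $e^{a\tau}$. Since $A^{(N)}$ is diagonal and purely imaginary, $\ell(\pm B_l)\le a$.

\emph{Step 2: duality.} Put $\gamma=16pa$. We look for a diagonal matrix $W$ with entries $w_j\in[m_j,16m'_j]$ such that
\begin{equation}\label{eq:lmi}
\sigma[W,B_l]\le\gamma W\qquad(1\le l\le p,\ \sigma=\pm1).
\end{equation}
Consider the families $Z=(Z_{l,\sigma})$ of positive semidefinite matrices with total trace $1$. Define real vectors $\rho$, $J$ and $\delta$ by
$$\rho_j=\sum_{l,\sigma}(Z_{l,\sigma})_{jj},\qquad J_j=2\Re\sum_{l,\sigma}\sigma(B_lZ_{l,\sigma})_{jj},$$
and $\delta=J-\gamma\rho$. Then
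$$\sum_{l,\sigma}\mathrm{tr}\big((\sigma[W,B_l]-\gamma W)Z_{l,\sigma}\big)=w\cdot\delta .$$
By the minimax theorem, \eqref{eq:lmi} has a solution if $\min_w w\cdot\delta\le0$ for every $Z$. Writing $\delta_\pm$ for the positive and negative parts of $\delta$, this condition reads
\begin{equation}\label{eq:dual}
m\cdot\delta_+\le16\,m'\cdot\delta_- .
\end{equation}
By continuity, it suffices to prove \eqref{eq:dual} when all $\rho_j$ are positive.

\emph{Step 3: proof of \eqref{eq:dual}.} We turn $Z$ into a motion of the populations of the levels. For $0\le\tau\le T=15/\gamma$, set
$$q(\tau)=(1+\gamma\tau)\rho+\tau\delta_++(T-\tau)\delta_-,\qquad y=\sqrt q,$$
where square roots are taken entrywise. Then $q'=J$ and $q\ge(1+\gamma\tau)\rho$. The matrices
$$(S_{l,\sigma})_{ij}=\frac{(Z_{l,\sigma})_{ji}}{y_iy_j}$$
are positive semidefinite, with diagonal entries at most $(1+\gamma\tau)^{-1}$. For $G=\sum_{l,\sigma}\sigma S_{l,\sigma}\circ B_l$, we have
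$$\Re(Gy)_i=\frac1{y_i}\Re\sum_{l,\sigma}\sigma(B_lZ_{l,\sigma})_{ii}=\frac{J_i}{2y_i}=y_i' .$$
Hence $y'=(G+\ii\Theta)y$ for a real diagonal matrix $\Theta(\tau)$. By Lemma~\ref{lem:rietz},
$$\ell(G+\ii\Theta)\le\frac{4pa}{1+\gamma\tau}=\frac{\gamma}{4(1+\gamma\tau)} .$$
Integration over $[0,T]$ gives $\cN(y(T))\le2\cN(y(0))$.

Let $Y=\cN(y(T))$. Since $q(T)=16\rho+T\delta_+$, monotonicity gives
$$4\cN(\sqrt\rho)\le Y,\qquad\sqrt T\,\cN(\sqrt{\delta_+})\le Y.$$
Since $y(0)\le\sqrt\rho+\sqrt{T\delta_-}$,
$$Y\le2\cN(\sqrt\rho)+2\sqrt T\,\cN(\sqrt{\delta_-})\le\tfrac12Y+2\sqrt T\,\cN(\sqrt{\delta_-}).$$
Thus $\cN(\sqrt{\delta_+})\le4\cN(\sqrt{\delta_-})$. Together with $|\cdot|_m\le\cN\le|\cdot|_{m'}$, this proves \eqref{eq:dual}.

\emph{Step 4: the limit.} For each $N$ we now have a solution $w^{(N)}$ of \eqref{eq:lmi}. A subsequence converges entrywise to a weight $\mu$ with $m\le\mu\le16m'$. Testing \eqref{eq:lmi} on a fixed $\psi\in\cD$ and passing to the limit gives $2|\Re\la M\psi,B_l\psi\ra|\le\gamma|\psi|_\mu^2$.
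\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:conv}]
In both parts, $3)\Rightarrow1)$ is Theorem~\ref{thm:gga}, and $1)\Rightarrow2)$ was observed after the definition of GGA. In (a), $3)\Rightarrow4)$ is \eqref{eq:c3} with $f_j=\log\mu_j$. For $4)\Rightarrow3)$, take $\mu_j=1+f_j-\min_if_i$.

We prove $2)\Rightarrow3)$ in (a). By compactness, there are integers $N_1<N_2<\cdots$ such that $\|(I-\pi_{N_n})\varphi\|^2\le2^{-n}$ for all $\varphi\in\cA_n(\phi_j)$ and $j\le n$. Put $m_i=1+\#\{n:N_n<i\}$. For $\varphi\in\cA_K(\phi_j)$,
$$|\varphi|_m^2=1+\sum_n\|(I-\pi_{N_n})\varphi\|^2\le2+j+K\le(j+2)e^{2K}.$$
By the triangle and Cauchy--Schwarz inequalities, the hypothesis of Proposition~\ref{prop:weight} holds with $a=1$ and $m'_j=2^j(j+2)$.

We prove $2)\Rightarrow3)$ in (b). Each $\Upsilon^u_t$ is bounded on $H_m$ by the closed graph theorem. By the uniform boundedness principle, there is $a>0$ such that its norm is at most $e^a$ whenever $\kappa(t)\le1$. In general, $[0,t]$ splits into at most $\kappa(t)+1$ intervals on each of which $\int|u|\le1$. So Proposition~\ref{prop:weight} applies with $m'=e^{2a}m$.
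\end{IEEEproof}

\begin{remark}
Any spectrum can be made non-resonant by an arbitrarily small increasing shift of the eigenvalues. Such a shift preserves Assumption~\ref{ass} and $\mu$-weak coupling. Hence an arbitrary system is weakly-coupled for some weight if and only if it has GGA in $H$ after every such shift.
\end{remark}

\subsection{Example: tri-diagonal systems}
\begin{corollary}
Let $p=1$. Assume that $\la\phi_i,B\phi_j\ra=0$ for $|i-j|>1$, and that $b_n=\la\phi_{n+1},B\phi_n\ra\ne0$ for all $n$. Then Carleman's condition
$$\sum_n|b_n|^{-1}=\infty$$
implies GGA in $H$. For a non-resonant spectrum, it is equivalent to GGA in $H$.
\end{corollary}
\begin{IEEEproof}
If the series diverges, $f_n=\sum_{j<n}|b_j|^{-1}$ satisfies condition 4) of Theorem~\ref{thm:conv}(a). Conversely, that condition gives $|f_{n+1}-f_n|\le C/|b_n|$, which forces divergence.
\end{IEEEproof}

The obstruction caused by a convergent series was observed on an example in \cite[Section IV-D]{BCS}.

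Now take $\lambda_n=n^2$ and $b_n=n\log(n+1)$. The operator $B$, taken with zero diagonal, is unbounded. Since $BA^{-1}$ is compact, Assumption~\ref{ass} holds by the Kato--Rellich theorem. The series diverges, so the system has GGA in $H$. However, for $\mu_n=\lambda_n^k$,
$$\frac{b_n(\mu_{n+1}-\mu_n)}{\sqrt{\mu_n\mu_{n+1}}}\sim2k\log n .$$
By \eqref{eq:c1}, the system is not $k$-weakly-coupled for any $k>0$. This answers \cite[Question 5]{BCS} in the affirmative.

\section{The resonant case}\label{sec:res}

\begin{thm}\label{thm:res}
There is a system with $p=1$, integer $\lambda_j$ and $BA^{-1}$ compact, with the following property. In every ordered eigenbasis of $A$, it has GGA in $H$ but is not $\mu$-weakly-coupled for any weight $\mu$.
\end{thm}

The idea is to make a transition share its frequency with many faster transitions of very different strengths. A control of bounded $L^1$ norm can be adapted to only a few of these strengths, and the others block the transfer.

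\subsection{A blocking estimate}
Let $(e,e')$ be the canonical basis of $\C^2$. For $z\in\C$, define the skew-Hermitian matrix $Q(z)$ by $Q(z)e=ze'$ and $Q(z)e'=-\bar ze$. The next lemma is proved in Appendix~\ref{app:block}. It rests on the orthogonality of different scales of a curve of finite length, an idea familiar from \cite{Jones}.

\begin{lemma}\label{lem:block}
Let $K\ge1$ and $L\ge2$ be integers. Let $z$ be a piecewise continuous complex function with piecewise constant modulus and $\int_0^t|z|\le K$. Then the solutions of
$$\dot w_i=L^{2i}Q(z)w_i+ze,\qquad w_i(0)=0,$$
satisfy
$$\Big(\frac1{L^2}\sum_{i=1}^{L^2}\|w_i(t)\|^2\Big)^{1/2}\le\frac{8K}{L}.$$
\end{lemma}

\subsection{The counterexample}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:res}]
\emph{Construction.} For $n\ge1$, put $L_n=n8^{n+1}$, and $\beta_{n,i}=L_n^{2i}$ for $1\le i\le L_n^2$. Let $\omega_n=2^n\max_i\beta_{n,i}$, $\Lambda_1=1$ and $\Lambda_{n+1}=\Lambda_n+3\omega_n$. Set
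$$H=\bigoplus_{n\ge1}(\C g_n\oplus E_n\oplus E'_n),$$
where $g_n$ is a unit vector, and $E_n$, $E'_n$ have orthonormal bases $(e_{n,i})$, $(e'_{n,i})$ indexed by $1\le i\le L_n^2$. On the three summands, $\ii A$ equals $\Lambda_n$, $\Lambda_n+\omega_n$ and $\Lambda_n+2\omega_n$.

Define the unit vectors $\xi_n=L_n^{-1}\sum_ie_{n,i}$ and $\xi'_n=L_n^{-1}\sum_ie'_{n,i}$, and the operators
\begin{align*}
P_n\psi&=\sum_i\beta_{n,i}\la e_{n,i},\psi\ra e'_{n,i},\\
C_n\psi&=2^n\big(\la g_n,\psi\ra\xi_n+\la\xi'_n,\psi\ra g_{n+1}\big),\\
B&=\sum_n(P_n-P_n^*+C_n-C_n^*).
\end{align*}
We have $\|(P_n-P_n^*)A^{-1}\|\le2^{-n}$ and $\|(C_n-C_n^*)A^{-1}\|\le2^n/\Lambda_n$. Both bounds are summable, so $BA^{-1}$ is compact. Assumption~\ref{ass} follows from the Kato--Rellich theorem.

\emph{There is no weight.} Suppose that the system is $\mu$-weakly-coupled in some eigenbasis, and put $F=\log M$. This operator preserves each eigenspace of $A$. By \eqref{eq:c3}, $[F,B]$ has finite norm $C$. The numbers $a_n=\la g_n,Fg_n\ra$ tend to infinity. We have
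\begin{align*}
\la\xi_n,[F,B]g_n\ra&=2^n(\la\xi_n,F\xi_n\ra-a_n),\\
\la g_{n+1},[F,B]\xi'_n\ra&=2^n(a_{n+1}-\la\xi'_n,F\xi'_n\ra).
\end{align*}
Let $F_n$ and $F'_n$ be the matrices of $F$ on $E_n$ and $E'_n$. Put $\Delta=F'_n-F_n$ and $\beta=\mathrm{diag}(\beta_{n,i})$. The block of $[F,B]$ from $E_n$ to $E'_n$ is $F'_n\beta-\beta F_n$. Adding its adjoint gives $\|\Delta\beta+\beta\Delta\|\le2C$. Testing on the eigenvectors of $\Delta$, we find $\|\Delta\|\le C/L_n^2\le2^{-n}C$. Altogether $|a_{n+1}-a_n|\le3C2^{-n}$, which contradicts $a_n\to\infty$.

\emph{The system has GGA.} Let $H_n$ be the sum of the eigenspaces on which $\ii A\le\Lambda_n$. Fix $n\ge2$, a unit vector $\psi\in H_n$ and $u\in\cU_n$. Let $x$ be the Galerkin solution in $H_n$ starting from $\psi$. It satisfies
$$\dot x=(A+uB)x-2^nu\la g_n,x\ra\xi_n .$$
We correct the last term. Let $v(t)\in E_n\oplus E'_n$ solve
$$\dot v=\big(A+u(P_n-P_n^*)\big)v+ue^{-\ii\Lambda_nt}\xi_n,\qquad v(0)=0.$$
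The component of $L_ne^{-tA}v$ in $\mathrm{span}(e_{n,i},e'_{n,i})$ is the function $w_i$ of Lemma~\ref{lem:block}, with $L=L_n$ and $z=ue^{\ii\omega_nt}$. Hence $\|v\|\le8n/L_n=8^{-n}$.

Put $\alpha=2^ne^{\ii\Lambda_nt}\la g_n,x\ra$. Then $|\alpha|\le2^n$ and $|\dot\alpha|\le4^n|u|$. The function $\tilde x=x+\alpha v$ starts from $\psi$ and satisfies
$$\dot{\tilde x}-(A+uB)\tilde x=\dot\alpha v-\alpha u(C_n-C_n^*)v .$$
The right-hand side has norm at most $2^{1-n}|u|$. Both $\tilde x$ and $B\tilde x$ lie in $H_{n+1}$, so the same identity holds for every Galerkin approximation with $\cL_N\supset H_{n+1}$. By variation of constants, $\Upsilon^u_t\psi$ and $X^u_{(N)}(t)\psi$ are both within $2n2^{-n}$ of $\tilde x(t)$. Thus
$$\|\Upsilon^u_t\psi-X^u_{(N)}(t)\psi\|\le4n2^{-n}.$$
Given $\psi\in\cD$ and $K$, this applies for all large $n$. GGA in $H$ follows by density.
\end{IEEEproof}

\section{Conclusion}
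Weak coupling suffices for uniform Galerkin approximation, with no further bound on the control operators, at the optimal rate and up to the endpoint norm. Once general weights are allowed, it is also necessary for non-resonant spectra, but not for all spectra.

Three points remain open. The best constant in \eqref{eq:intro} is only shown to lie between $2$ and $2\sqrt2$. We have no characterization of GGA for a fixed resonant drift. Finally, Theorem~\ref{thm:res} concerns part (a) of Theorem~\ref{thm:conv}, and we do not know whether GGA in $H_m$ forces the weak coupling of part (b) when the spectrum is resonant.

\appendix

\subsection{Proof of Lemma~\ref{lem:comm}}\label{app:comm}
The form $[M,B_l]$ is Hermitian, and $\la x,[M,B_l]x\ra=2\Re\la Mx,B_lx\ra$. A Hermitian form has the same bound as its quadratic form, which gives \eqref{eq:c1}.

The function $(1-|\xi|)_+$ is the Fourier transform of a probability measure $\nu$, given by the Fej\'er kernel. So $\chi'(\xi)=-\frac2R\int e^{\ii\tau\xi/R}\,\dd\nu(\tau)$ for $\xi\ge0$. We also have
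$$\chi(\xi)-\chi(\eta)=(\xi-\eta)\int_0^1\chi'(\theta\xi+(1-\theta)\eta)\,\dd\theta .$$
Hence $\la y,[\chi(M),B_l]x\ra$ equals
$$-\frac2R\int_0^1\!\!\int\big\la e^{-\ii\tau\theta M/R}y,[M,B_l]e^{\ii\tau(1-\theta)M/R}x\big\ra\,\dd\nu(\tau)\,\dd\theta .$$
The exponentials preserve $|\cdot|_\mu$, so \eqref{eq:c2} follows from \eqref{eq:c1}.

Finally, $\log\xi-\log\eta=(\xi-\eta)\int_0^\infty\frac{\dd\tau}{(\xi+\tau)(\eta+\tau)}$. Therefore
\begin{align*}
|\la x,[\log M,B_l]x\ra|&\le2c\int_0^\infty|(M+\tau)^{-1}x|_\mu^2\,\dd\tau\\
&=2c\|x\|^2,
\end{align*}
which gives \eqref{eq:c3}.\hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:block}}\label{app:block}
Use $\int|z|$ as the time variable, and then extend $z$ by zero. We may thus assume that $t=K$ and $|z|\le1$ on $[0,K]$. Let $z_i$ be the step function obtained by averaging $z$ on the intervals of the regular grid of mesh $L^{1-2i}$. These grids are nested. The differences $d_i=z_{i+1}-z_i$ are therefore orthogonal in $L^2(0,K)$, and $\sum_i\|d_i\|_2^2\le K$.

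Fix $i$ and put $\beta=L^{2i}$. Let $V$ be the unitary solution of $\dot V=\beta Q(z)V$ with $V(0)=I$. Then
$$\|w_i(K)\|=\Big\|\int_0^KzV^{-1}e\Big\|.$$
Choose a unimodular function $\zeta$, constant on the intervals of the $i$th grid, such that $z_i=\zeta\bar z_i$. With $h=z-z_{i+1}$,
$$z=\zeta\bar z+(h-\zeta\bar h)+(d_i-\zeta\bar d_i).$$
We bound the contribution of each term to the integral.

First, $\bar zV^{-1}e$ is the derivative of $\beta^{-1}V^{-1}e'$. Each of the $K\beta/L$ intervals of the $i$th grid therefore contributes at most $2/\beta$, for a total of $2K/L$.

Second, $h-\zeta\bar h$ has modulus at most $4$ and zero mean on each interval of the $(i+1)$th grid. On such an interval, $V^{-1}$ varies by at most $\beta L^{-1-2i}=1/L$. This term contributes at most $4K/L$.

The third term contributes at most $2\|d_i\|_1\le2\sqrt K\|d_i\|_2$.

Thus $\|w_i(K)\|\le6K/L+2\sqrt K\|d_i\|_2$. By Minkowski's inequality, the quadratic mean over $1\le i\le L^2$ is at most $6K/L+2K/L$.\hfill\IEEEQED

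\end{document}
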